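# A Sharp Condition for the Equivalence of Statistical Ensembles in Generalized Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

*Abstract*: We determine when the canonical ensemble of generalized quantum dynamics follows from the microcanonical one, for interacting bosonic lattice fields with uniformly convex potential. Let the lattice have $N$ sites, and let the real, complex or quaternionic Hilbert space have dimension $n$. The two ensembles agree asymptotically on all subsystems of $k\ge2$ sites if and only if $nk/N\to0$, and the largest relative entropy between them is then of exact order $(nk/N)^2$. When $n$ is comparable to $N$ or larger, no ensemble with a sharp value of the conserved operator is canonical on all pairs of sites. We also prove strict stability, with constants independent of $n$.

## 1. Introduction

Adler and Millard$^1$ argued that complex quantum field theory can arise from the canonical ensemble of generalized quantum dynamics, now usually called trace dynamics. Adler and Horwitz$^{2,3}$ derived this ensemble from a microcanonical one, in which the trace Hamiltonian and all matrix elements of the conserved operator $\tilde C$ are fixed. Their derivation assumes that the Hamiltonian is additive between bath and subsystem, that one maximum dominates the phase space integral, and that the bath entropy may be linearized. They observed$^3$ that the dominance of the maximum is delicate, because $\tilde C$ imposes infinitely many constraints, and they checked its self-consistency. Later accounts$^4$ retain the formal derivation or start from the canonical ensemble. We know of no error estimate for it.

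For a fixed number of constraints, equivalence of ensembles is well understood. Diaconis and Freedman$^5$ found the rate $k/N$ for independent variables, and refinements and interacting versions are known.$^6$ A growing number of constraints can destroy the equivalence.$^7$ The closest sharp result we know is that of Jiang and Ma and of Stewart,$^8$ that an $n\times k$ block of a random $N\times N$ orthogonal matrix is asymptotically Gaussian exactly when $nk/N\to0$. There the density of the block is known explicitly. In our problem the fields interact, there are of order $n^2$ nonlinear, noncommuting constraints, and no such formula is available.

In the following we remove all three assumptions for a class of interacting models, obtain the optimal error, and show that outside the resulting range the conclusion is false. The threshold has a simple origin. Conservation lowers the variance of each of the $n^2$ components of the subsystem's charge by a fraction of order $k/N$, and $n^2$ observations detect a relative change of order $1/n$.

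Several tools are borrowed. Integration over the momenta at fixed energy and angular momentum, and the expression of temperature as a microcanonical average, are familiar from classical statistical mechanics.$^9$ The recursion for relative entropies on growing neighbourhoods follows Lacker, and Lacker and Zhou,$^{10}$ and is solved by Widman's hole-filling argument.$^{11}$ The main additional step is to control the fluctuating, operator-valued temperature uniformly in $n$.

We treat bosonic variables and convex potentials only. We make no claim about fermions, ergodicity, or the further assumptions needed for the emergence of quantum mechanics.

## 2. Generalized quantum dynamics on a lattice

The underlying Hilbert space is real, complex or quaternionic, of dimension $n\ge2$. We take $(-1)^F=1$, so the graded and ungraded conserved quantities of ref. 2 coincide. Let $\mathfrak h$ be the space of self-adjoint operators, and $\mathfrak g$ that of anti-self-adjoint operators (traceless in the complex case). Their real dimensions $d'$ and $d$ lie between $n^2/4$ and $3n^2$. We write $x\cdot y={\rm Re\,Tr}\,x^\dagger y$, with $|\cdot|$ the Hilbert–Schmidt norm and $\|\cdot\|$ the operator norm. The symbol ${\rm tr}$ denotes the trace of a real linear map.

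Each of the $N$ sites of a graph carries a pair $x_r=(q_r,p_r)\in\mathfrak h^2$, and

$$\mathbf H=\tfrac12|p|^2+V(q),\qquad V=\sum_r v_r(q_r)+\sum_{r\sim s}w_{rs}(q_r,q_s),\qquad \tilde C=\sum_r[q_r,p_r].\tag{2.1}$$

The functions $v_r,w_{rs}$ are smooth, even, unitarily invariant, and zero at the origin. For some constant $L\ge2$, we assume that every ball of radius $j$ has at most $L(1+j)^L$ sites, and that the Hessians obey

$$V''\ge m^2,\qquad \|v_r''(q_r)\|\le L(1+\|q_r\|)^L,\qquad \|w_{rs}''\|\le L.\tag{2.2}$$

An example is the matrix $\phi^4$ theory on a cubic lattice of any dimension, with $v_r={\rm Re\,Tr}(\frac12m^2q_r^2+gq_r^4)$ and $w_{rs}=\frac12|q_r-q_s|^2$, at any coupling $g\ge0$.

It is convenient to set

$$T=(\mathbf H/\sqrt n,\ \tilde C),\qquad \theta=(\sqrt n\,\beta,\,-\lambda),\qquad \lambda=\beta\Omega\in\mathfrak g .$$

The canonical ensemble is

$$Q_\theta\propto e^{-n\theta\cdot T}=\exp\{-\tau\mathbf H-\mathbf{Tr}\,\tilde\lambda\tilde C\},\qquad \tau=n\beta,\quad\tilde\lambda=n\lambda .\tag{2.3}$$

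We fix $Q=Q_{\theta_0}$, where

$$1/L\le\beta_0\le L,\qquad 4\|\Omega_0\|^2\le m^2-1/L.\tag{2.4}$$

This includes the case of interest in ref. 1. Take $\Omega_0=\omega i_{\rm eff}\ne0$, with $i_{\rm eff}=i\,{\rm diag}(1_{n/2},-1_{n/2})$ in complex Hilbert space. Then invariance makes $\mathbb E_Q\tilde C$ a multiple of $i_{\rm eff}$, which is nonzero by the results of Section 3. For $V=\frac12m^2|q|^2$ this ensemble exists only if $2|\omega|<m$, so the restriction on $\Omega_0$ is the natural one.

Let $t=(E/\sqrt n,\nu)=\mathbb E_QT$. The microcanonical ensemble and entropy are

$$P\propto\delta(T-t)\,dq\,dp,\qquad S_{\rm mic}(t)=\log\int\delta(T-t)\,dq\,dp,\tag{2.5}$$

with the momenta integrated first. A subscript $\Lambda$ denotes restriction to a set of sites. We write $\mathcal D$ for relative entropy and $d_{\rm TV}$ for total variation distance.

**Theorem.** *There are positive constants $c,C,C_0$, depending only on $L$, with the following properties.*

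*(A) If $N\ge C_0n$, then $P$ is well defined, and every set $\Lambda$ of $k\le N/2L$ sites satisfies*

$$\mathcal D(P_\Lambda\|Q_\Lambda)\le C\,(nk/N)^2.\tag{2.6}$$

*(B) Let $n\ge2$ and $2\le k\le N$ be arbitrary, and let $P'$ be any probability measure under which $\tilde C$ is constant. Then some set $\Lambda$ of $k$ sites satisfies*

$$\mathcal D(P'_\Lambda\|Q_\Lambda)\ge c\,\min(1,nk/N)^2.\tag{2.7}$$

*If $P'=P$ and $N\ge C_0n$, one can also arrange that $d_{\rm TV}(P_\Lambda,Q_\Lambda)\ge c\min(1,nk/N)$.*

*(C) If $N\ge C_0n$, then*

$$\big|n^{-1}\nabla S_{\rm mic}(t)-\theta_0\big|\le C\,\frac{\sqrt n}N,\qquad -C\,\frac nN\le\nabla^2S_{\rm mic}(t)\le-c\,\frac nN.\tag{2.8}$$

Thus, for $k\ge2$, the quantity $\max_{|\Lambda|=k}\mathcal D(P_\Lambda\|Q_\Lambda)$ tends to zero if and only if $nk/N$ does. The value of $\tilde C$ in (B) is arbitrary, so the failure cannot be repaired by choosing other parameters in the range (2.4).

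Below, $c$ and $C$ change from line to line, and $\lesssim$ means $\le C\times$. The constant $C_0$ is chosen last. In particular, when $N\ge C_0n$, a factor $e^{-cnN}$ absorbs $e^{Cn^2}$ and powers of $N$.

## 3. The conserved operator in the canonical ensemble

Define $A_\Lambda X=([q_r,X])_{r\in\Lambda}$ for $X\in\mathfrak g$, and write $A$ when $\Lambda$ is the whole lattice. Then $\tilde C_\Lambda=A_\Lambda^*p_\Lambda$, and $M_\Lambda=A_\Lambda^*A_\Lambda$ acts as a moment of inertia. For $|X|=1$ write $X\cdot M_\Lambda X=q\cdot O_Xq$. We have

$$\|M_\Lambda\|\le4\sum_{r\in\Lambda}\|q_r\|^2,\qquad{\rm tr}\,M_\Lambda\le16n|q_\Lambda|^2,\qquad0\le O_X\le4,\qquad{\rm tr}\,O_X\ge n|\Lambda|.\tag{3.1}$$

The last bound follows by diagonalizing $X$, which gives ${\rm tr}\,O_X/|\Lambda|=n+2$, $2n$ and $4(n-1)$ in the three cases.

Call a probability measure $\rho=e^{-\Phi}dx$ *regular* if $\Phi-cn|x|^2/2$ is convex. We use the following standard facts.$^{12,13}$ Marginals and conditionals of $\rho$ are regular. A 1-Lipschitz function exceeds its mean by $u$ with probability at most $e^{-cnu^2}$. The Poincaré, transport, logarithmic Sobolev and moment inequalities hold:

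$${\rm Var}f\lesssim\frac1n\mathbb E|\nabla f|^2,\qquad n\mathcal W_2^2(\rho',\rho)\lesssim\mathcal D(\rho'\|\rho)\lesssim\frac1n\int\Big|\nabla\log\frac{d\rho'}{d\rho}\Big|^2d\rho',\tag{3.2}$$

$$\|f-\mathbb Ef\|_{L^a}\lesssim\sqrt{a/n}\,\|\nabla f\|_{L^a}\qquad(a\ge2).\tag{3.3}$$

Here $\mathcal W_2$ is the quadratic Wasserstein distance. If $\rho$ is also even, a union bound over a net of $9^{4n}$ unit vectors shows that $\|q_r\|$ and $\|p_r\|$ have $L^a$ norms $\lesssim1+\sqrt{a/n}$. Hence $\omega_r=(1+\|q_r\|+\|p_r\|)^{2L+2}$ has bounded moments of each fixed order. If $\Lambda_j$ is the set of sites within distance $j$ of $\Lambda$, then (2.2) gives

$$\|\nabla_{x_\Lambda}T\|^2\lesssim\sum_{r\in\Lambda_1}\omega_r .\tag{3.4}$$

Let $\Theta$ be the closed ball of radius $\delta$ about $\theta_0$, where the constant $\delta$ is so small that (2.4) holds on $\Theta$ with $2L$ in place of $L$. Since

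$$\mathbf H-\Omega\cdot\tilde C=\tfrac12|p-A\Omega|^2+V-\tfrac12|A\Omega|^2,\qquad|A\Omega|\le2\|\Omega\|\,|q|,$$

each $Q_\theta$ with $\theta\in\Theta$ is regular and even. Under it, $\xi=p-A\Omega$ is a centred Gaussian, independent of $q$, with covariance $1/n\beta$.

We first bound the moment of inertia from below. Tilt the law of $q$ by $e^{-sq\cdot O_Xq/2}$, with $s\ge0$. The tilted law is regular and even, so by (2.2) the mean Hessian of its potential is at most $Cn+sO_X$. The Cramér–Rao inequality gives ${\rm Cov}(q)\ge(Cn+sO_X)^{-1}$. Taking $s=0$ shows that $\mathbb E_{Q_\theta}M_\Lambda\gtrsim|\Lambda|$. Integrating in $s$, and using (3.1) and the concavity of the logarithm, gives

$$\mathbb E_Qe^{-sX\cdot M_\Lambda X/2}\le\det(1+sO_X/Cn)^{-1/2}\le(1+4s/Cn)^{-n|\Lambda|/8}.\tag{3.5}$$

Let $b$ be a set of at least $N/2$ sites, and let $N\mu$ be the least eigenvalue of $M_b$. With $s=n/\epsilon$, (3.5) yields $Q(X\cdot M_bX\le4\epsilon N)\le(C\epsilon)^{nN/16}$. Also $Q(\|M_b\|>N/\epsilon)\le e^{-cnN/\epsilon}$ for small $\epsilon$, since $(\sum\|q_r\|^2)^{1/2}$ is 1-Lipschitz with mean $\lesssim\sqrt N$.

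If $\mu\le\epsilon$ and $\|M_b\|\le N/\epsilon$, then some point of a fixed $\epsilon$-net of the unit sphere of $\mathfrak g$ has $X\cdot M_bX\le4\epsilon N$. The net can be taken with at most $(3/\epsilon)^d$ points. Therefore, for $N\ge C_0n$,

$$Q(\mu\le\epsilon)\le(C\epsilon)^{nN/32},\qquad \mathbb E_Q\,\mu^{-a}\le2C^a\quad(0\le a\le nN/64).\tag{3.6}$$

We shall also need

$$N/n\lesssim{\rm Cov}_{Q_\theta}T\lesssim N/n\qquad(\theta\in\Theta).\tag{3.7}$$

The upper bound follows from (3.2) and (3.4). For the lower bound, the variance of $\dot\beta\mathbf H-\dot\lambda\cdot\tilde C$ at fixed $q$ is $\dot\beta^2Nd'/2n^2\beta^2+|A(\dot\lambda-\dot\beta\Omega)|^2/n\beta$. Its mean is $\gtrsim(N/n)(n\dot\beta^2+|\dot\lambda|^2)$, because $|\Omega|^2\lesssim n$.

We now prove (2.7), by a sum rule that holds for all $n$ and $N$. Fix $1\le h\le N/2$. Let $\mathcal F$ be the class of functions $F$ of at most $2h$ sites with $\mathbb E_QF=0$ and $\|F\|_{L^a(Q)}\le a$ for all $a\ge1$. We claim that

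$$\eta\equiv\sup_{F\in\mathcal F}|\mathbb E_{P'}F|\gtrsim\min(1,nh/N),\tag{3.8}$$

where $\eta=\infty$ if some $F$ is not $P'$-integrable.

Choose a set $U$ of $h$ sites, and divide its complement into at most $N/h$ blocks $B$ of at most $h$ sites each. Put $\bar C_B=\tilde C_B-\mathbb E_Q\tilde C_B$. By (3.3), for unit $X$ and for each block, including $U$,

$$\|X\cdot\bar C_B\|_{L^a}\lesssim a\sqrt{h/n},\qquad\big\||\bar C_B|\big\|_{L^a}\lesssim\sqrt{nh}\,(1+a/n).\tag{3.9}$$

The vector $Y=A_U^*\xi_U$ is Gaussian at fixed $q$, with covariance $M_U/n\beta_0$. Thus $\mathbb E_Q|Y|^2\gtrsim nh$ and $\mathbb E_Q|Y|^4\lesssim(nh)^2$. Let $\varphi$ be $Y$ times the indicator of the event

$$\sum_{r\in U}\|q_r\|^2\le Rh,\qquad|Y|^2\le Rnh,\qquad|\bar C_U-Y|^2\le Rnh .$$

This event fails with probability $\lesssim1/R$, so $\mathbb E_Q|\varphi|^2\gtrsim nh$ for a large constant $R$. Since $\bar C_U-Y$ depends only on $q_U$, the function $\varphi$ is odd under $\xi_U\to-\xi_U$.

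Define $F_B=\varphi\cdot\bar C_B/h$, and likewise $F_U$. By oddness, $\mathbb E_QF_U=\mathbb E_Q|\varphi|^2/h\gtrsim n$, while $|F_U|\lesssim n$. Hence

$$\mathbb E_{P'}F_U\ge cn-Cn\eta.\tag{3.10}$$

For $B\ne U$, oddness gives $\mathbb E_QF_B=0$. Integrating first over $\xi_U$ and using (3.9) gives $\|F_B\|_{L^a}\lesssim\sqrt a\,(1+a/n)$. The bound $|\varphi|\lesssim\sqrt{nh}$ gives $\|F_B\|_{L^a}\lesssim n+a$. Using the first estimate for $a\le n$ and the second for $a>n$, we find $cF_B\in\mathcal F$.

Under $P'$ the operator $\Delta=\tilde C-\mathbb E_Q\tilde C$ is constant, and

$$F_U+\sum_{B\ne U}F_B=\varphi\cdot\Delta/h .$$

The first bound in (3.9), summed over blocks, gives $|\Delta|\lesssim(N/h)\sqrt{h/n}\,\eta$. Therefore $\mathbb E_{P'}F_U\lesssim(N/h)\eta$, and comparison with (3.10) proves (3.8).

Every $F\in\mathcal F$ has $\mathbb E_Qe^{sF}\le e^{Cs^2}$ for $|s|\le c$. If $F$ depends on the sites $\Lambda$, the variational formula for relative entropy gives $|\mathbb E_{P'}F|\le\mathcal D(P'_\Lambda\|Q_\Lambda)/s+Cs$ for $0<s\le c$. Taking $h=\lfloor k/2\rfloor$ and optimizing in $s$ proves (2.7), since relative entropy does not decrease when $\Lambda$ is enlarged.

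## 4. The microcanonical ensemble

From now on $N\ge C_0n$. Fix a set $\Lambda$ of $k\le N/2L$ sites, and put $k_j=Lk(1+j)^L\ge|\Lambda_j|$. Let $J$ be the largest integer with $k_J\le N/2$, so that $k_J\gtrsim N$. The bath $b$ is the complement of $\Lambda_J$, and $M=M_b$. We retain the variables $z=(q,p_{\Lambda_J})$ and integrate over the bath momenta.

The constraint on $\tilde C$ is linear in $p_b$, and the energy constraint then defines a sphere. The result is

$$P(dz)\propto(\det M)^{-1/2}K_+^\gamma\,dz,\qquad\gamma=\tfrac12(|b|d'-d)-1,\tag{4.1}$$

$$K=E-V-\tfrac12|p_{\Lambda_J}|^2-\tfrac12\Omega^*\cdot M\Omega^*,\qquad\Omega^*=M^{-1}(\nu-\tilde C_{\Lambda_J}).$$

Note that $\gamma$ is of order $Nn^2$. To compare (4.1) with the canonical ensemble, define

$$\begin{aligned}\psi(\theta,z)&=n\min_{p_b}\theta\cdot(T-t)+\gamma\log\beta\\&=n\Big[\beta\big(V+\tfrac12|p_{\Lambda_J}|^2-E\big)+\lambda\cdot(\nu-\tilde C_{\Lambda_J})-\frac{\lambda\cdot M\lambda}{2\beta}\Big]+\gamma\log\beta .\end{aligned}\tag{4.2}$$

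The marginal of $Q_\theta$ is proportional to $e^{-\psi(\theta,z)}$. For $\theta\in\Theta$, the function $\psi$ is even and $cn$-convex in $z$. It is concave in $\theta$: the matrix $\mathcal I=-\partial_\theta^2\psi$, evaluated on $(\sqrt n\dot\beta,-\dot\lambda)$, is

$$\frac n\beta(\dot\lambda-\dot\beta\Omega)\cdot M(\dot\lambda-\dot\beta\Omega)+\frac{\gamma\dot\beta^2}{\beta^2}.\tag{4.3}$$

If $K>0$, the maximum of $\psi$ over $\theta$ is $-\gamma\log K+{\rm const}$. It is attained at the point $\theta^*(z)$ with $\beta=\gamma/nK$ and $\Omega=\Omega^*$. If $K\le0$, the supremum is infinite. Hence

$$P\propto e^{-\Psi},\qquad\Psi=\sup_\theta\psi+\ell,\qquad\ell=\tfrac12\log\det(M/N).\tag{4.4}$$

The microcanonical ensemble thus has the canonical form, but with a fluctuating parameter $\theta^*$.

We next replace $P$ by a regular measure. By (3.6), choose a constant $\mu_0$ with $Q(\mu\le4\mu_0)\le e^{-nN}$. By (4.3), $\mathcal I\gtrsim nN$ on $\Theta$ whenever $\mu\ge\mu_0$. Let $s_1,\dots,s_d$ be the singular values of $A_b/\sqrt N$, and set

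$$\tilde P\propto e^{-\tilde\Psi},\qquad\tilde\Psi=\max_{\theta\in\Theta}\psi+\tilde\ell,\qquad\tilde\ell=\sum_i\log\max(s_i,\sqrt{\mu_0}).\tag{4.5}$$

Write $\tilde\theta(z)$ for the maximizer, which is unique almost everywhere.

The function $\log\max(|s|,\sqrt{\mu_0})+s^2/2\mu_0$ is even and convex, so its sum over singular values is a convex function of the matrix.$^{14}$ By (3.1), $\tilde\ell+C(n/N)|q|^2$ is therefore convex. It follows that $\tilde P$ is regular and even. On the open set

$$G'=\{\mu>\mu_0,\ |\tilde\theta-\theta_0|<\delta\}$$

concavity gives $\tilde\theta=\theta^*$, and so $\tilde\Psi=\Psi$. We show that both measures are concentrated on its subset $G=\{\mu\ge4\mu_0,\ |\tilde\theta-\theta_0|\le\delta/2\}$.

Let $f=e^{\psi(\theta_0,\cdot)-\Psi}$ and $\tilde f=e^{\psi(\theta_0,\cdot)-\tilde\Psi}$ be the unnormalized densities with respect to $Q$. Both are at most $\mu^{-d/2}$. On $\{\mu\ge\mu_0\}$, strong concavity gives

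$$f,\ \tilde f\le\exp\{Cn^2-cnN|\tilde\theta-\theta_0|^2\}.\tag{4.6}$$

To bound the normalizations from below, we compute

$$u\equiv n^{-1}\partial_\theta\psi(\theta_0,z)=\mathbb E_Q[T-t\,|\,z]-\Big(\frac{d/2+1}{n^{3/2}\beta_0},\,0\Big).$$

By (3.7), $\mathbb E_Q|u|^2\lesssim nN$. So, with $Q$-probability at least $\frac12$, we have simultaneously $\mu\ge4\mu_0$, $|u|^2\lesssim nN$ and ${\rm tr}\,M\lesssim Nd$. On this event

$$|\tilde\theta-\theta_0|\lesssim|u|/N\lesssim\sqrt{n/N},\qquad\max_\Theta\psi-\psi(\theta_0,z)\lesssim n^2,\qquad\ell\lesssim n^2 .$$

The event therefore lies in $G$, and

$$\mathbb E_Qf,\ \mathbb E_Q\tilde f\ge e^{-Cn^2}.\tag{4.7}$$

Together with (3.6), this shows that $P$ is well defined and that $\mathbb E_Q(dP/dQ)^2\le e^{Cn^2}$, the density being taken in the variables $z$. Using the Schwarz inequality on $\{\mu<4\mu_0\}$ and (4.6) on its complement, we obtain, for each fixed $a$,

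$$P(G^c)+\tilde P(G^c)\le e^{-cnN},\qquad\big\||\tilde\theta-\theta_0|^2\big\|_{L^a(\tilde P)}\lesssim n/N.\tag{4.8}$$

We need a version of $\theta^*$ that is defined everywhere. Let $\chi\in[0,1]$ be a product of fixed Lipschitz cutoffs in $\sqrt\mu$ and $|\theta^*-\theta_0|$, equal to 1 on $G$ and compactly supported in $G'$. Put

$$\vartheta=\theta_0+\chi\,(\theta^*-\theta_0),\qquad\bar\theta=\mathbb E_{\tilde P}\vartheta .$$

Let $\nabla_j$ be the gradient in $x_{\Lambda_j}$. Define $W_j=\sum_{r\in\Lambda_{j+1}}\omega_r$ and $W=\sum_r\omega_r$, omitting $p_r$ from $\omega_r$ for $r\in b$. On $G'$ we have $\nabla\theta^*=\mathcal I^{-1}\nabla\partial_\theta\psi$. Up to a function of $\theta$ alone, $\partial_\theta\psi$ is $nT$ evaluated at $p_b=A_b\Omega$. Finally, $\sqrt\mu$ is a $2/\sqrt N$-Lipschitz function of $q_b$ alone. Hence (3.4) gives

$$\|\nabla\vartheta\|^2\lesssim W/N^2,\qquad\|\nabla_j\vartheta\|^2\lesssim W_j/N^2\quad(j<J).\tag{4.9}$$

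The same bounds hold for $\theta^*$ on $G'$.

It remains to relate $\bar\theta$ to the entropy. For parameters near $t$, the integrand of (4.1) and its first two derivatives in $t$ are supported in a fixed compact set and bounded by a multiple of $\mu^{-d/2-1}$. By (3.6) we may differentiate under the integral, obtaining

$$\theta_1\equiv n^{-1}\nabla S_{\rm mic}(t)=\mathbb E_P\theta^*,\qquad\nabla^2S_{\rm mic}(t)=n^2\big({\rm Cov}_P\theta^*-\mathbb E_P\,\mathcal I^{-1}\big),\tag{4.10}$$

where $\mathcal I$ is evaluated at $\theta^*$. In particular $\theta_1$ does not depend on $\Lambda$.

To discard $G^c$ in these averages, put $y=n\beta_0K/\gamma$. Since $V\ge0$ and $E\lesssim nN$, we have $|\theta^*|\lesssim\sqrt n\,(1+\mu^{-1/2})/y$ when $K>0$. Maximizing (4.2) first in $\lambda$ gives $f\le\mu^{-d/2}e^{-\gamma(y-1-\log y)}$, so that $fy^{-a}\le e^a\mu^{-d/2}$ for $0\le a\le\gamma$. Also, (4.3) gives $\|\mathcal I^{-1}\|\lesssim(1+|\theta^*|^2)(1+\mu^{-1})$. By (3.6) and (4.7),

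$$\mathbb E_P|\theta^*|^4+\mathbb E_P\|\mathcal I^{-1}\|^2\le e^{Cn^2}.\tag{4.11}$$

It follows from (4.8) that

$$|\theta_1-\bar\theta|\le e^{-cnN},\qquad|\theta_1-\theta_0|^2\lesssim n/N,\tag{4.12}$$

and so $\theta_1\in\Theta$.

## 5. Passage to the canonical ensemble

In this section $\mathbb E$ refers to $\tilde P$, and a subscript $j$ on $\mathbb E$, ${\rm Var}$ or ${\rm Cov}$ denotes conditioning on $x_{\Lambda_j}$. The variance of a vector is the trace of its covariance.

We use the following observation three times. Suppose that a nondecreasing sequence $y_j\ge0$ satisfies

$$y_j\lesssim\alpha_j+(y_{j+1}-y_j)\quad(j<J),\qquad y_J\lesssim\alpha_J,\qquad\alpha_{j+i}\le(1+i)^{2L}\alpha_j.\tag{5.1}$$

Then $y_j\le\varrho y_{j+1}+C\alpha_j$ with a constant $\varrho<1$, and iteration gives $y_j\lesssim\alpha_j$ for all $j$.

We first show that a small region has little influence on the temperature of the bath. Put $g_j=\mathbb E_j\vartheta-\bar\theta$ and $\epsilon_j=nk_j/N^2$. We claim that

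$$\mathbb E|g_j|^4\lesssim\epsilon_j^2.\tag{5.2}$$

For $j=J$ this follows from (4.8). For $j<J$, the function $\tilde\ell$ does not involve $x_{\Lambda_j}$, so almost everywhere

$$\nabla_j\tilde\Psi=n(\nabla_jT)^*\tilde\theta.\tag{5.3}$$

Differentiating the conditional expectation gives

$$\nabla_jg_j=\mathbb E_j\nabla_j\vartheta-n\,{\rm Cov}_j\big(\vartheta,(\nabla_jT)^*(\tilde\theta-\bar\theta)\big)-n\,{\rm Cov}_j\big(\vartheta,(\nabla_jT)^*\bar\theta\big).\tag{5.4}$$

We estimate the squared Hilbert–Schmidt norms of the three terms, using Bessel's inequality $|{\rm Cov}(F,F')|^2\le\|{\rm Cov}F\|\,{\rm Var}F'$.

The first term has rank at most $d+1$, so by (4.9) it contributes $\lesssim n^2\mathbb E_jW_j/N^2$.

For the second, (3.2) and (4.9) give $\|{\rm Cov}_j\vartheta\|\lesssim\mathbb E_jW/nN^2$. It therefore contributes $\lesssim nN^{-2}\,\mathbb E_jW\;\mathbb E_j[W_j|\tilde\theta-\bar\theta|^2]$.

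In the third, $(\nabla_jT)^*\bar\theta$ depends only on $x_{\Lambda_{j+1}}$, so $\vartheta$ may be replaced by $g_{j+1}$. Its dependence on the variables outside $\Lambda_j$ is through the $w_{rs}$ alone, and is $C$-Lipschitz. Its conditional covariance is thus $\lesssim1/n$, and the term contributes $\lesssim n{\rm Var}_jg_{j+1}$.

By Hölder's inequality and (4.8), the first two contributions have $L^2$ norm $\lesssim n\epsilon_j$. Altogether,

$$n^{-1}|\nabla_jg_j|^2\lesssim R_j+{\rm Var}_jg_{j+1},\qquad\|R_j\|_{L^2}\lesssim\epsilon_j.\tag{5.5}$$

The sequence $g_j$ is a martingale with mean zero. The Poincaré inequality for the marginal on $\Lambda_j$ gives

$$\mathbb E|g_j|^2\lesssim\epsilon_j+(\mathbb E|g_{j+1}|^2-\mathbb E|g_j|^2),$$

so $\mathbb E|g_j|^2\lesssim\epsilon_j$ by (5.1). Next apply the Poincaré inequality to $|g_j|^2$, and use $\mathbb E_j|g_{j+1}|^4\ge|g_j|^4+2|g_j|^2{\rm Var}_jg_{j+1}$. For $y_j=\mathbb E|g_j|^4$ this yields

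$$y_j\lesssim\epsilon_j^2+\epsilon_j\sqrt{y_j}+(y_{j+1}-y_j).$$

We absorb the middle term by the arithmetic-geometric mean inequality, and (5.1) proves (5.2).

Now fix $\theta\in\Theta$, and let $D_j$ be the relative entropy of $\tilde P$ with respect to $Q_\theta$ on $\Lambda_j$. Write $\mathbb E_j^\theta$ for conditional expectation under $Q_\theta$. The logarithmic Sobolev inequality and (5.3) give, for $j<J$,

$$D_j\lesssim n\,\mathbb E\Big|\mathbb E_j\big[(\nabla_jT)^*(\tilde\theta-\theta)\big]+(\mathbb E_j-\mathbb E_j^\theta)(\nabla_jT)^*\theta\Big|^2 .$$

In the first term we may replace $\tilde\theta$ by $\mathbb E_{j+1}\tilde\theta$. By (3.4), (4.8), (4.12) and (5.2), its mean square is $\lesssim k_j(\epsilon_j+|\theta-\theta_1|^2)$.

The second term compares two conditional averages of a $C$-Lipschitz function of the layer $\Lambda_{j+1}\setminus\Lambda_j$. By the transport inequality and the chain rule for relative entropy, its mean square is $\lesssim(D_{j+1}-D_j)/n$. Hence

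$$D_j\lesssim nk_j(\epsilon_j+|\theta-\theta_1|^2)+(D_{j+1}-D_j).\tag{5.6}$$

For the terminal condition, note that $\psi(\theta,\cdot)-\tilde\Psi\le-\tilde\ell\lesssim n^2$, and that

$$\int e^{-\psi(\theta,z)}dz={\rm const}\cdot\beta^{d/2+1}\int e^{-n\theta\cdot(T-t)}dq\,dp .$$

The logarithm of the last integral is stationary at $\theta_0$, and by (3.7) its Hessian is $\lesssim nN$. With (4.7) and (4.12), this gives

$$D_J\lesssim n^2+nN|\theta-\theta_0|^2\lesssim nk_J(\epsilon_J+|\theta-\theta_1|^2).$$

A third use of (5.1) yields

$$\mathcal D(\tilde P_\Lambda\|Q_{\theta,\Lambda})\lesssim(nk/N)^2+nk\,|\theta-\theta_1|^2.\tag{5.7}$$

We can now improve (4.12). Write $T=\sum_rT_r$, sharing each $w_{rs}$ equally between its two sites. Apply (5.7) with $\theta=\theta_1$ and with $\Lambda$ the ball of radius 1 about $r$. The transport inequality couples the two marginals with mean square distance $\lesssim n/N^2$. Along the segment joining the coupled points, $\|\nabla T_r\|^2$ is bounded by a constant times the sum of the $\omega_s$, $s\in\Lambda$, at the two ends. Moreover, $T_r$ is bounded by a power of $N$ on the support of $P$, so (4.8) lets us pass from $\tilde P$ to $P$. The Schwarz inequality gives

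$$|\mathbb E_PT_r-\mathbb E_{Q_{\theta_1}}T_r|\lesssim\sqrt n/N .$$

Summing over $r$, and using $\mathbb E_PT=t=\mathbb E_QT$, we find $|\mathbb E_QT-\mathbb E_{Q_{\theta_1}}T|\lesssim\sqrt n$. But $\partial_\theta\mathbb E_{Q_\theta}T=-n\,{\rm Cov}_{Q_\theta}T$, so (3.7) implies

$$|\theta_1-\theta_0|\lesssim\sqrt n/N.\tag{5.8}$$

This is the first assertion of (C). Inserted in (5.7) with $\theta=\theta_0$, it proves (2.6) for $\tilde P$.

To return to $P$, let $P^G$ be the common conditional law of $P$ and $\tilde P$ on $G$, and let $\pi=P(G^c)$. Convexity of relative entropy and $\mathbb E_Q(dP/dQ)^2\le e^{Cn^2}$ give

$$\mathcal D(P_\Lambda\|Q_\Lambda)\le\mathcal D(P^G_\Lambda\|Q_\Lambda)+\pi\,(Cn^2-2\log\pi).$$

The relative entropy of a mixture is at least the average of the relative entropies minus the entropy of the weights. Therefore

$$\tilde P(G)\,\mathcal D(P^G_\Lambda\|Q_\Lambda)\le\mathcal D(\tilde P_\Lambda\|Q_\Lambda)+e^{-cnN}.$$

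With (4.8), this proves (A).

We complete (B). Let $h=\min(\lfloor k/2\rfloor,\lfloor c_1N/n\rfloor)$, with $c_1$ a small constant, and put $\sigma=nh/N\le c_1$. By (3.8) there is an $F\in\mathcal F$, depending on a set $\Lambda$ of $2h$ sites, with $\mathbb E_PF\ge c\sigma$. Let $\rho=dP_\Lambda/dQ_\Lambda$, and apply Young's inequality

$$(\rho-1)y\le(\rho\log\rho-\rho+1)+(e^y-1-y)$$

with $y=sF\,1_{|F|>R}$ and $0<s\le c$. Using (A), we obtain

$$c\sigma\le2R\,d_{\rm TV}(P_\Lambda,Q_\Lambda)+C\sigma^2/s+Cs/R .$$

Take $s=C_1\sigma$ with $C_1$ large, then $R$ large, and finally $c_1$ small enough that $s$ is allowed. This gives $d_{\rm TV}\gtrsim\sigma\gtrsim\min(1,nk/N)$, and we may enlarge $\Lambda$ to $k$ sites.

## 6. Stability

We finally estimate the second derivative in (4.10). By (4.8) and (4.11),

$$n^{-2}\nabla^2S_{\rm mic}={\rm Cov}_{\tilde P}\vartheta-\mathbb E_{\tilde P}[1_G\,\mathcal I^{-1}]+O(e^{-cnN}).\tag{6.1}$$

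Since $\mathcal I\gtrsim nN$ on $G$, the lower bound in (2.8) follows.

For the upper bound we use the Brascamp–Lieb inequality,$^{12}$ which states that ${\rm Var}F\le\mathbb E[\nabla F\cdot(\Phi'')^{-1}\nabla F]$ for a measure $e^{-\Phi}$ with $\Phi''>0$. It applies to $\tilde P$ and the components of $\vartheta-\theta_0$ by mollification, since $\tilde\Psi$ is uniformly convex and is smooth near their compact support.

Put $Z=\nabla\theta^*$. On $G'$,

$$\tilde\Psi''=\partial_z^2\psi+\ell''+Z^*\mathcal IZ\ge cn+Z^*\mathcal IZ\ge Z^*(\mathcal I+\alpha)Z,\qquad\alpha=cnN^2/W,$$

where the last step uses (4.9). Hence $Z(\tilde\Psi'')^{-1}Z^*\le(\mathcal I+\alpha)^{-1}$. The contribution of $G^c$ is again exponentially small, so

$$n^{-2}\nabla^2S_{\rm mic}\le-\mathbb E_{\tilde P}\big[1_G\big(\mathcal I^{-1}-(\mathcal I+\alpha)^{-1}\big)\big]+e^{-cnN}.\tag{6.2}$$

The matrix in brackets is nonnegative. With probability at least $\frac12$ we have both $z\in G$ and $W\lesssim N$. On this event $\alpha\gtrsim nN$, and $\mathcal I\lesssim nN$ by (3.1) and (4.3), so the matrix is $\gtrsim1/nN$. This proves (C) and completes the proof of the theorem.

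It follows that $t$ is a nondegenerate local maximum of $S_{\rm mic}(t')-n\theta_1\cdot t'$. This is the stability property that ref. 2 obtains by self-consistency, and the curvature is of the same order $n/N$ in all $d+1$ directions. Part (B) shows that the condition on the size of the bath cannot be dropped. In these models, the canonical ensemble describes all subsystems of $k\ge2$ sites only if the number of sites grows faster than $k$ times the dimension of the underlying Hilbert space.
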